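\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SW}{\mathfrak{S}_W}
\newcommand{\Orb}{\mathcal{O}}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of the degree formula for periodically perturbed
autonomous systems with cycles on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the system
\[
\dot x=\psi(x)+\eps\phi(t,x,\eps)
\]
in $\R^n$, where $\psi$ is $C^1$ and $\phi$ is a $T$-periodic Carath\'eodory
function. Kamenskii, Makarenkov and Nistri expressed the Leray--Schauder degree
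of its $T$-periodic problem through Malkin's bifurcation function, for open
sets whose boundary carries finitely many nondegenerate cycles of
$\dot x=\psi(x)$. We give a short proof of their formula under the same
hypotheses. A linear homotopy replaces the perturbation by a term parallel to
$\psi$ in the boundary condition. Near the cycles the resulting problem is
solved exactly, and the index of each solution is the sign of an $n\times n$
determinant. The local theorem on which the original proof rests follows as a
corollary, for a larger range of $\eps$.
\end{abstract}

\section{Introduction}

Our purpose is to simplify the computation of the topological degree that
counts the $T$-periodic solutions of
\begin{equation}\label{ps}
\dot x=\psi(x)+\eps\phi(t,x,\eps)
\end{equation}
in a bounded open subset $W$ of $E=C([0,T],\R^n)$. Throughout,
$\psi\in C^1(\R^n,\R^n)$. The function
$\phi:\R\times\R^n\times[0,1]\to\R^n$ is $T$-periodic and measurable in $t$,
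continuous in $(x,\eps)$ for almost every $t$, and dominated on each bounded
set of $(x,\eps)$ by a function of $t$ integrable on $[0,T]$. We give $E$ the
maximum norm and regard $\R^n$ as the subspace of constant functions. The
$T$-periodic solutions of (\ref{ps}) are identified with the fixed points of
\[
(Q_\eps x)(t)=x(T)+\int_0^t\psi(x(\tau))\,d\tau
+\eps\int_0^t\phi(\tau,x(\tau),\eps)\,d\tau .
\]
The Leray--Schauder degree is denoted by $d$ and the Brouwer degree by
$d_{\R^n}$. In particular $d_\R(g,(a,b))=\frac12(\sign g(b)-\sign g(a))$.

For $\eps=0$ the degree was found by Capietto, Mawhin and Zanolin
(\cite{cmz}, Corollary~1): if $\Omega\subset E$ is open and bounded and $Q_0$
has no fixed point on $\partial\Omega$, then
\begin{equation}\label{cmz}
d(I-Q_0,\Omega)=(-1)^n d_{\R^n}(\psi,\Omega\cap\R^n).
\end{equation}
This formula does not apply to $W$ when the set
\[
\SW=\{x\in\partial W: Q_0x=x\}
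\]
is nonempty, and the degree for small $\eps>0$ may then depend on $\phi$.

By a \emph{cycle} we mean a nonconstant $T$-periodic solution $x_0$ of
$\dot x=\psi(x)$; its least period may be smaller than $T$. It is
\emph{nondegenerate} if $1$ is an algebraically simple characteristic
multiplier of
\begin{equation}\label{ls}
\dot y=\psi'(x_0(t))y
\end{equation}
over the period $T$. Let $\beta(x_0)$ be the number of multipliers in
$(1,\infty)$, counted with multiplicity. Malkin's bifurcation function
\cite{mal} of a nondegenerate cycle is
\[
f_{x_0}(\theta)=\sign\langle\dot x_0(0),z_0(0)\rangle
\int_0^T\langle z_0(\tau),\phi(\tau-\theta,x_0(\tau),0)\rangle\,d\tau,
\]
where $z_0\ne0$ is a $T$-periodic solution of $\dot z=-\psi'(x_0(t))^*z$.
Finally, let $(S_\theta x)(t)=x(t+\theta)$ and, for $x\in\SW$,
\[
\Theta_W(x)=\{\theta_0\in(0,T): S_{\theta_0}x\in\partial W
\text{ and } S_\theta x\in W \text{ for all }\theta\in(0,\theta_0)\}.
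\]
The main theorem of Kamenskii, Makarenkov and Nistri (\cite{kmn},
Theorem~2.4) concerns the case where $\SW$ consists of finitely many
nondegenerate cycles $x$, each with $f_x(0)\neq0$. It asserts that for small
$\eps>0$
\begin{equation}\label{main}
d(I-Q_\eps,W)=(-1)^n d_{\R^n}(\psi,W\cap\R^n)
-\sum_{\substack{x\in\SW\\ \Theta_W(x)\ne\emptyset}}(-1)^{\beta(x)}
d_\R\bigl(f_x,(0,\min\Theta_W(x))\bigr).
\end{equation}

The proof in \cite{kmn} combines (\ref{cmz}), Malkin's necessary condition for
bifurcation, and a local formula for thin tubes around an arc of a cycle
(\cite{kmn}, Theorem~2.1). Nearly all the work goes into the local formula. It
requires a change of variables along the flow, Floquet coordinates in the tube,
and estimates that tie the width of the tube to $\eps$. The closest later
argument known to us is that of Makarenkov and Ortega (\cite{mo}, Lemma~4).
They prove a local formula independently, at an isolated zero of $f_{x_0}$ for
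an attracting cycle of an analytic system, by expanding the Poincar\'e map in a
tube of width $\eps^{2/3}$. A Lyapunov--Schmidt reduction for Lipschitz
perturbations is developed in \cite{kmn2}. Both of these approaches use more
regularity than is assumed here, where (\ref{ps}) need not even have a
Poincar\'e map. Makarenkov \cite{mak} treats a boundary that contains a whole
cycle, taking a result of \cite{kmn} as an input.

The proof below starts from the observation that $d(I-Q_\eps,W)$ depends on the
perturbation only through the signs of the numbers $f_x(0)$, $x\in\SW$. We may
therefore discard $\phi$ and study the problem
\begin{equation}\label{model}
\dot x=\psi(x),\qquad x(0)-x(T)=\eps\,h(x(0))\,\psi(x(0)),
\end{equation}
where $h$ is a polynomial having those signs at the points $x(0)$. Near a cycle
$x_0$, the solutions of (\ref{model}) are exactly the shifts $S_\theta x_0$
with $h(x_0(\theta))=0$. They do not move with $\eps$, and it only remains to
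add up their indices. No tubes, Floquet representation or reduced equation are
needed. Apart from textbook facts (for degree theory see \cite{kz}), we quote
only (\ref{cmz}). It is used as in \cite{kmn}, for the unperturbed operator on
the part of $W$ away from the cycles.

Section~2 contains the proof of (\ref{main}). In Section~3 we deduce from it
the local formula of \cite{kmn} and the resulting existence theorem.

\section{Main result}

\begin{theorem}[\cite{kmn}]\label{thm}
Let $W\subset E$ be open and bounded. Suppose that $\SW$ is finite and that
each $x\in\SW$ is a nondegenerate cycle with $f_x(0)\ne0$. Then, for all small
$\eps>0$, the degree $d(I-Q_\eps,W)$ is defined and is given by
{\rm(\ref{main})}.
\end{theorem}

We first fix some notation and prove two lemmas. The distance to a set $A$ is
written $\rho(\cdot,A)$, and $B_r(A)$ is the open $r$-neighborhood of $A$. The
\emph{orbit} of a cycle $x_0$ is the circle
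$\Orb(x_0)=\{S_\theta x_0:\theta\in\R\}\subset E$. We write
\[
I-Q_\eps=F-\eps G_\eps,\qquad F=I-Q_0,\qquad
G_\eps(x)(t)=\int_0^t\phi(\tau,x(\tau),\eps)\,d\tau .
\]
The map $F$ is of class $C^1$. The maps $Q_0$ and $(x,\eps)\mapsto G_\eps(x)$
are completely continuous, by dominated convergence and the Arzel\`a--Ascoli
theorem.

Let $x_0$ be a nondegenerate cycle and $Y$ the fundamental matrix of (\ref{ls})
with $Y(0)=I$. The vectors $\dot x_0(0)$ and $z_0(0)$ are right and left
eigenvectors of $Y(T)$ for the algebraically simple eigenvalue $1$, so they are
not orthogonal. Since $\langle\dot x_0(t),z_0(t)\rangle$ is constant, we can
normalize $z_0$ by $\langle\dot x_0,z_0\rangle\equiv1$. This only multiplies
$f_{x_0}$ by a positive number. The cycle $S_\theta x_0$ has the same
multipliers as $x_0$, and its normalized adjoint solution is $S_\theta z_0$.
Hence
\begin{equation}\label{shift}
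\beta(S_\theta x_0)=\beta(x_0),\qquad f_{S_\theta x_0}(0)=f_{x_0}(\theta).
\end{equation}
Define a bounded linear functional on $E$ by
\[
\ell_{x_0}(v)=\langle z_0(T),v(T)\rangle-\int_0^T\langle\dot z_0,v\rangle\,d\tau .
\]
For absolutely continuous $v$, integration by parts gives
$\ell_{x_0}(v)=\langle z_0(0),v(0)\rangle+\int_0^T\langle z_0,\dot v\rangle\,d\tau$.
Consequently
\begin{equation}\label{ell}
\ell_{x_0}\bigl(G_0(x_0)\bigr)=f_{x_0}(0),\qquad
\ell_{x_0}\bigl(\psi(x_0(0))\bigr)=1,\qquad
\ell_{x_0}\circ F'(x_0)=0 .
\end{equation}
For the last identity, note that $v=Q_0'(x_0)y$ satisfies $v(0)=y(T)$ and
$\dot v=\psi'(x_0)y$, so that $\ell_{x_0}(v)=\ell_{x_0}(y)$ by the adjoint
equation.

\begin{lemma}\label{lem1}
Let $x_0$ be a nondegenerate cycle.

{\rm(a)} There is $c>0$ such that $\rho(x,\Orb(x_0))\le c\|F(x)\|$ for all
$x\in E$ near $x_0$.

{\rm(b)} If $x_k\to x_0$ and $v_k\to v$ in $E$, and $F(x_k)=s_kv_k$ with real
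$s_k\ne0$, then $\ell_{x_0}(v)=0$.
\end{lemma}

\begin{proof}
The operator $L=F'(x_0)$ is a compact perturbation of the identity, so its
range is closed. Its kernel is the space $\R\dot x_0$ of $T$-periodic solutions
of (\ref{ls}). Hence $L$ is bounded below on the closed complement
$H=\{y\in E:\langle y(0),\dot x_0(0)\rangle=0\}$ of this kernel.

The function $\theta\mapsto\langle x_0(\theta),\dot x_0(0)\rangle$ has positive
derivative at $0$. Therefore each $x$ near $x_0$ can be written as
$x=S_\theta x_0+y$ with $y\in H$, where $\theta\to0$ and $y\to0$ as $x\to x_0$.
Since $F(S_\theta x_0)=0$ and $F'$ is continuous,
\[
F(x)=Ly+o(\|y\|)\qquad\text{as }x\to x_0 .
\]
Thus $\|y\|\le c\|F(x)\|$ near $x_0$, which proves (a). Applying $\ell_{x_0}$
and using (\ref{ell}), we get $\ell_{x_0}(F(x))=o(\|y\|)=o(\|F(x)\|)$. Take
$x=x_k$ and divide by $s_k$. This gives $\ell_{x_0}(v_k)=o(\|v_k\|)$, which
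proves (b).
\end{proof}

For $h\in C^1(\R^n,\R)$ define a compact perturbation of the identity in $E$ by
\[
F_h(x)=F(x)-h(x(0))\,\psi(x(0)),
\]
the last term being a constant function. The zeros of $F_{\eps h}$ are the
solutions of (\ref{model}).

\begin{lemma}\label{lem2}
Let $x_0$ be a nondegenerate cycle.

{\rm(a)} In a neighborhood of $x_0$ that does not depend on $h$, the zeros of
$F_h$ are exactly the points $x\in\Orb(x_0)$ with $h(x(0))=0$.

{\rm(b)} If $h(x_0(0))=0$ and $a:=(h\circ x_0)'(0)\ne0$, then $x_0$ is an
isolated zero of $F_h$, of index $-(-1)^{\beta(x_0)}\sign a$.
\end{lemma}

\begin{proof}
(a) Since $\ell_{x_0}(\psi(x_0(0)))=1$, Lemma~\ref{lem1}(b) shows that, for $x$
near $x_0$, an equality $F(x)=s\,\psi(x(0))$ forces $s=0$. So near $x_0$ the
equation $F_h(x)=0$ is equivalent to $h(x(0))=0$ and $F(x)=0$. By
Lemma~\ref{lem1}(a), the latter condition means $x\in\Orb(x_0)$.

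(b) We have $F_h'(x_0)=I-K-P$, where
\[
(Ky)(t)=\int_0^t\psi'(x_0(\tau))y(\tau)\,d\tau,\qquad
Py=y(T)+\langle\nabla h(x_0(0)),y(0)\rangle\,\dot x_0(0).
\]
As $K$ is a Volterra operator, $I-sK$ is invertible for every real $s$, and
$(I-K)^{-1}\xi=Y(\cdot)\xi$ for $\xi\in\R^n$. The operator $R=P(I-K)^{-1}$ maps
$E$ into $\R^n$, and its restriction to $\R^n$ is
\[
\xi\mapsto Y(T)\xi+\langle\nabla h(x_0(0)),\xi\rangle\,\dot x_0(0).
\]
This map multiplies $\dot x_0(0)$ by $1+a$ and agrees with $Y(T)$ modulo
$\R\dot x_0(0)$. If $\mu_2,\dots,\mu_n$ are the multipliers other than $1$, it
follows that
\[
\det\bigl((I-R)|_{\R^n}\bigr)=-a\,(1-\mu_2)\cdots(1-\mu_n).
\]
Nonreal multipliers occur in conjugate pairs, so this number has the sign
$-(-1)^{\beta(x_0)}\sign a$. Because $R(E)\subset\R^n$, the operator $I-R$ is
invertible and has this sign as its Leray--Schauder index. Finally,
$(I-R)(I-sK)$, $0\le s\le1$, is a path of invertible compact perturbations of
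the identity from $I-R$ to $F_h'(x_0)$. The claim follows, since a zero with
invertible derivative is isolated and has the index of that derivative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
\emph{Step 1: replacing the perturbation.} The points $x(0)$, $x\in\SW$, are
distinct and finite in number. So there is a polynomial $h$ on $\R^n$ with
\begin{equation}\label{signs}
h(x(0))\,f_x(0)>0\qquad\text{for all }x\in\SW .
\end{equation}
By Sard's theorem in one variable, after adding a small constant to $h$ we may
also assume that the functions $h\circ x$, $x\in\SW$, have only simple zeros.

We claim that, for small $\eps>0$, the homotopy
$\lambda(I-Q_\eps)+(1-\lambda)F_{\eps h}$, $0\le\lambda\le1$, has no zero on
$\partial W$. Otherwise there are $\eps_k\downarrow0$, $\lambda_k\to\lambda$ in
$[0,1]$ and $x_k\in\partial W$ with
\[
F(x_k)=\eps_kv_k,\qquad
v_k=\lambda_kG_{\eps_k}(x_k)+(1-\lambda_k)\,h(x_k(0))\,\psi(x_k(0)).
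\]
The $v_k$ are bounded and $Q_0$ is completely continuous, so a subsequence of
$x_k=Q_0x_k+\eps_kv_k$ converges to some $x\in\SW$. Lemma~\ref{lem1}(b) and
(\ref{ell}) give $\lambda f_x(0)+(1-\lambda)h(x(0))=0$, contrary to
(\ref{signs}). Hence, for small $\eps>0$, both degrees below are defined and
\begin{equation}\label{step1}
d(I-Q_\eps,W)=d(F_{\eps h},W).
\end{equation}

\emph{Step 2: away from the cycles.} Let $\Orb$ be the union of the orbits
$\Orb(x)$, $x\in\SW$. It is a compact set of nondegenerate cycles. By
Lemma~\ref{lem2}(a) we can take $N=B_r(\Orb)$ so small that $\overline N$
contains no constant function and, for every $\eps\ge0$, all zeros of
$F_{\eps h}$ in $\overline N$ lie on $\Orb$. Put
$\Omega=W\setminus\overline N$. Then $\Omega\cap\R^n=W\cap\R^n$, and $F$ has no
zero on $\partial\Omega\subset(\partial W\setminus N)\cup\partial N$. So for
small $\eps$ the continuity of the degree and (\ref{cmz}) give
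\begin{equation}\label{step2}
d(F_{\eps h},\Omega)=d(F,\Omega)=(-1)^nd_{\R^n}(\psi,W\cap\R^n).
\end{equation}
For $\eps>0$ the remaining zeros of $F_{\eps h}$ in $W$ are the finitely many
points $x\in\Orb\cap W$ with $h(x(0))=0$. It remains to add their indices to
(\ref{step2}).

\emph{Step 3: on the cycles.} For $x\in\SW$ let $\theta_x\in(0,T]$ be the least
$\theta>0$ with $S_\theta x\in\partial W$. It does not exceed the least period
of $x$. The finite set $\SW=\Orb\cap\partial W$ cuts $\Orb$ into the disjoint
arcs
\[
\gamma_x=\{S_\theta x:0<\theta<\theta_x\},\qquad x\in\SW,
\]
and each arc either lies in $W$ or misses $W$. By Lemma~\ref{lem2}(b) and
(\ref{shift}), the indices of the zeros of $F_{\eps h}$ on $\gamma_x$ add up to
$-(-1)^{\beta(x)}$ times
\[
\sum_{\substack{0<\theta<\theta_x\\ h(x(\theta))=0}}\sign(h\circ x)'(\theta)
=d_\R\bigl(h\circ x,(0,\theta_x)\bigr)=d_\R\bigl(f_x,(0,\theta_x)\bigr).
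\]
The last equality holds because, by (\ref{signs}) and (\ref{shift}), the
functions $h\circ x$ and $f_x$ have the same sign at $0$ and the same sign at
$\theta_x$. If $\theta_x=T$, this degree is zero by periodicity. So only those
$x$ with $\gamma_x\subset W$ and $\theta_x<T$ contribute. These are precisely
the $x$ with $\Theta_W(x)\ne\emptyset$, and for them
$\Theta_W(x)=\{\theta_x\}$. Together with (\ref{step1}) and (\ref{step2}), this
proves (\ref{main}).
\end{proof}

\begin{remark}
Lemma~\ref{lem1} is a version of known facts. With $s_k=\eps_k$ and
$v_k=G_{\eps_k}(x_k)$, part (b) is Malkin's necessary condition \cite{mal}. For
solutions of (\ref{ps}), an estimate like (a) appears in \cite{mn}. The
splitting of $x$ into a phase shift and a transversal remainder is classical;
see \cite{ht} and (\cite{mo}, Section~4). Breaking a circle of solutions into
the simple zeros of an auxiliary function is also familiar from Morse--Bott
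arguments, see e.g.\ \cite{cfhw}. What shortens the proof is the deformation to
(\ref{model}) on the whole of $W$.
\end{remark}

\section{Existence of $T$-periodic solutions}

Under the hypotheses of Theorem~\ref{thm}, system (\ref{ps}) has a $T$-periodic
solution in $W$ for all small $\eps>0$ as soon as the right-hand side of
(\ref{main}) is nonzero. To locate solutions near a given arc of a cycle one
uses the local formula of \cite{kmn}, which we now derive from
Theorem~\ref{thm}.

Let $x_0$ be a nondegenerate cycle with least period $T_0$, and let
$\theta_1<\theta_2\le\theta_1+T_0$. Put $A=x_0((\theta_1,\theta_2))$ and
$A'=x_0(\R)\setminus A$. With $\Phi_t$ denoting the local flow of $\psi$, define
\begin{align*}
V_\delta&=\{\xi\in\R^n:\rho(\xi,A)<\delta,\ \rho(\xi,A)<\rho(\xi,A')\},\\
W_\delta&=\{x\in E: x(t)\in\Phi_t(V_\delta)\text{ for all }t\in[0,T]\}.
\end{align*}
For small $\delta>0$ the flow is defined on $[0,T]\times\overline{V_\delta}$,
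and both sets are open and bounded. The set $A'$ is compact and nonempty, and a
point of $A'\cap\overline{V_\delta}$ has distance zero from $A$. Therefore
\begin{equation}\label{V}
A\subset V_\delta\subset B_\delta(A),\qquad
\partial V_\delta\cap x_0(\R)=\{x_0(\theta_1),x_0(\theta_2)\}.
\end{equation}

\begin{corollary}\label{local}
Suppose that $f_{x_0}(\theta_1)f_{x_0}(\theta_2)\ne0$. Then there are
$\delta_0,\kappa>0$ such that, for $0<\delta\le\delta_0$ and
$0<\eps\le\kappa\delta$, the degree $d(I-Q_\eps,W_\delta)$ is defined and
\begin{equation}\label{loc}
d(I-Q_\eps,W_\delta)=-(-1)^{\beta(x_0)}d_\R\bigl(f_{x_0},(\theta_1,\theta_2)\bigr).
\end{equation}
\end{corollary}

For any $\alpha>0$ we have $\delta^{1+\alpha}\le\kappa\delta$ when $\delta$ is
small. So (\ref{V}) and Corollary~\ref{local} contain (\cite{kmn},
Theorem~2.1), where the range is $0<\eps\le\delta^{1+\alpha}$.

\begin{proof}
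By compactness, the estimate of Lemma~\ref{lem1}(a) holds with one constant on
a neighborhood of $\Orb(x_0)$. By continuous dependence on initial data we can
thus fix $\delta_0$ so that all zeros of $F$ in the closure of
$W:=W_{\delta_0}$ lie on $\Orb(x_0)$. In particular $\psi$ has no zero in
$\overline W\cap\R^n$. By (\ref{V}),
\[
\Orb(x_0)\cap W=\{S_\theta x_0:\theta_1<\theta<\theta_2\},\qquad
\SW=\{S_{\theta_1}x_0,S_{\theta_2}x_0\}.
\]
Theorem~\ref{thm} and (\ref{shift}) now give (\ref{loc}) for $\delta=\delta_0$
and small $\eps$. (If $\theta_2-\theta_1=T$, both sides vanish.)

The fixed points $x\in W$ of $Q_\eps$ satisfy $\|F(x)\|=O(\eps)$. By the
compactness argument of Step~1, they approach $\Orb(x_0)$ uniformly as
$\eps\to0$. So Lemma~\ref{lem1}(a) gives $\|x-S_\theta x_0\|=O(\eps)$ for some
$\theta$ depending on $x$. As the flow is $C^1$, for small $\eps$ the points
$\Phi_{-t}(x(t))\in V_{\delta_0}$ lie within $C\eps$ of $x_0(\theta)$, with $C$
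independent of $t$, $x$ and $\eps$. On $V_{\delta_0}$ the distance to $x_0(\R)$
equals the distance to $A$. Hence $x\in W_\delta$ whenever
$C\eps<\delta\le\delta_0$, and then $d(I-Q_\eps,W_\delta)=d(I-Q_\eps,W)$ by
excision. It suffices to take $\kappa<1/C$ so small that the above applies to
all $\eps\le\kappa\delta_0$.
\end{proof}

Finally, we recover the extension of Malkin's existence theorem given in
(\cite{kmn}, Section~3).

\begin{corollary}
Suppose that $f_{x_0}(\theta_1)f_{x_0}(\theta_2)<0$. Then, for all small
$\eps>0$, system {\rm(\ref{ps})} has a $T$-periodic solution $x_\eps$ such that
\[
\rho\bigl(x_\eps,\{S_\theta x_0:\theta_1<\theta<\theta_2,\ f_{x_0}(\theta)=0\}\bigr)
\to0\qquad\text{as }\eps\to0 .
\]
\end{corollary}

\begin{proof}
The degree in (\ref{loc}) is $\pm1$, so $Q_\eps$ has a fixed point
$x_\eps\in W_{\delta_0}$. Every sequence $\eps_k\downarrow0$ has a subsequence
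along which $x_{\eps_k}$ converges to a zero of $F$ in
$\overline{W_{\delta_0}}$, that is, to some $S_\theta x_0$ with
$\theta_1\le\theta\le\theta_2$. Lemma~\ref{lem1}(b), (\ref{ell}) and
(\ref{shift}) give $f_{x_0}(\theta)=0$, and so $\theta\ne\theta_1,\theta_2$.
\end{proof}

\end{document}
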